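# A short proof of the Barros–Liao–Rousseau theorem on the shortest distance between orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barros, Liao and Rousseau proved that, in a rapidly mixing system, the shortest distance between two typical orbits of length $n$ is $n^{-2/C_\mu+o(1)}$, where $C_\mu$ is the correlation dimension. We give a short, self-contained proof. It uses no covering argument and no case analysis over four time indices. It also shows that two hypotheses of the theorem are unnecessary: tightness of the space and regularity of the function $x\mapsto\mu(B(x,r))$. The Hölder version of the theorem and the law for the longest common substring follow from the same estimate.

## 1. Introduction

Let $(X,d)$ be a separable metric space, $\mu$ a Borel probability measure on $X$, and $T:X\to X$ a measurable map preserving $\mu$. Write $\mathbb P=\mu\otimes\mu$. Unlabelled integrals are taken with respect to $\mu$ in each variable, and balls are open. Put

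$$
m_n(x,y)=\min_{0\le i,j<n}d(T^ix,T^jy),\qquad
I(r)=\int\mu(B(x,r))\,d\mu(x)=\mathbb P\big(d(x,y)<r\big).
$$

By separability, $I(r)>0$. The lower and upper correlation dimensions $\underline C_\mu$ and $\overline C_\mu$ are the lower and upper limits of $\log I(r)/\log r$ as $r\to0$. When they agree, their value is denoted by $C_\mu$. We use the conventions $2/0=\infty$, $2/\infty=0$ and $\log 0=-\infty$.

### The theorem

Barros, Liao and Rousseau [2] consider the following hypotheses. Here $\mathcal C$ is a Banach space of functions on $X$, and $c,\xi\ge0$ and $r_0>0$ are constants.

**(H1)** For all $\phi,\psi\in\mathcal C$ and $k\ge1$,
$$\Big|\int\psi\cdot\phi\circ T^k-\int\psi\int\phi\Big|\le\|\psi\|_{\mathcal C}\|\phi\|_{\mathcal C}\,\theta_k .$$

**(H2)** For $0<r<r_0$, the function $x\mapsto\mu(B(x,r))$ lies in $\mathcal C$ and has norm at most $cr^{-\xi}$.

**(H3)** For almost every $z$ and all $0<r<r_0$, the function $\mathbf 1_{B(z,r)}$ lies in $\mathcal C$ and has norm at most $cr^{-\xi}$.

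They call a separable metric space *tight* if, for small $r$, every ball of radius $2r$ can be covered by a uniformly bounded number of balls of radius $r$. Their main result is the following.

**Theorem** ([2, Theorem 3]). *Suppose that $X$ is tight, that (H1) holds with $\theta_k=a^k$ for some $0\le a<1$, that (H2) and (H3) hold, and that $C_\mu$ exists and is positive. Then*
$$\lim_{n\to\infty}\frac{\log m_n}{-\log n}=\frac2{C_\mu}\qquad\mathbb P\text{-almost surely.}$$

Call a nonnegative sequence $(\theta_k)$ *rapidly decreasing* if $\theta_k=O(k^{-q})$ for every $q$. We prove the following statement. It contains the theorem above and its two one-sided forms, [2, Theorems 1 and 5].

**Theorem 1.**

(a) *With no further assumption,*
$$\limsup_{n\to\infty}\frac{\log m_n}{-\log n}\le\frac2{\underline C_\mu}\qquad\mathbb P\text{-almost surely.}$$

(b) *If (H1) holds with $(\theta_k)$ rapidly decreasing, and (H3) holds, then*
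$$\liminf_{n\to\infty}\frac{\log m_n}{-\log n}\ge\frac2{\overline C_\mu}\qquad\mathbb P\text{-almost surely.}$$

### Earlier proofs

Part (a) is a union bound, and we prove it as in [2]. The difficulty lies in (b). The proof in [2] estimates the variance of the number of pairs $(i,j)$ with $d(T^ix,T^jy)<r$. It has two main components.

1. The variance is expanded as a sum over four time indices. This sum is split into four regions, which are estimated using (H1), (H2) and (H3).
2. Two of the regions require the geometric inequality
$$\int\mu(B(x,r))^2\,d\mu(x)\le \mathrm{const}\cdot I(r)^{3/2}.\tag{$*$}$$
This is [2, Lemma 14]. It is derived from tightness, using earlier results on grid partitions.

The simplest treatment I know is that of Kirsebom, Kunde, Persson and Todd [5]. They work in Euclidean space, obtain finer thresholds, and allow two different maps. They prove $(*)$ by a short covering argument [5, Lemma 3.2], and they keep the four-index expansion and the regularity of $x\mapsto\mu(B(x,r))$. The four-region splitting is also used in Shaabanian's recent work on the symbolic case [7].

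Gouëzel, Rousseau and Stadlbauer [3, Theorem 1.2] prove a version that needs no regularity assumption on measures of balls. It applies to Lipschitz maps of compact spaces satisfying a covering condition ("bounded local complexity"), under stretched exponential mixing for Lipschitz observables. Rousseau and Todd [6] transfer the conclusion of [2] to slowly mixing systems by inducing.

### What is new

Our proof is also a second moment argument, but it removes both components above.

* **No covering argument.** We do not prove $(*)$. If all $r$-balls have measure at most $\sqrt{I(r)}$, it is trivial. If some $r$-ball is heavier, we count visits of the two orbits to that one ball instead. This costs a factor $2$ in the distance, which does not affect the limit. The only geometry used is the triangle inequality.
* **No four-index sum.** Mixing is used once, to bound the mean square of an ordinary Birkhoff average. We then apply this bound in one variable at a time. The function in (H2) is an average of indicators of balls, so it needs no hypothesis of its own.

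As a result, tightness and (H2) disappear, and superpolynomial mixing suffices. To my knowledge, Theorem 1(b) is new in this generality.

Two ingredients have precedents. The observation that $B\times B$ lies near the diagonal when $B$ is a small ball is used, together with a covering, in [5, Lemma 3.2]. Bounding a variance one variable at a time is a standard device, and the resulting bound (4) has the shape of the classical variance formula for $U$-statistics [4].

Section 2 contains the whole proof. Section 3 deduces the two companion theorems of [2].

## 2. The proof

For Theorem 1 we need the next proposition only for $K(x,y)=\mathbf 1_{\{d(x,y)<r\}}$. In that case $K_z=\mathbf 1_{B(z,r)}$ and $I=I(r)$, and the conclusion says that the two orbits visit a common $r$-ball.

**Proposition 2.** *Let $K:X\times X\to[0,1]$ be measurable, symmetric and equal to $1$ on the diagonal, with $I=\iint K>0$. Write $K_z=K(\cdot,z)$. Let $n,g\ge1$ be integers and let $\delta\ge0$. Suppose that, for some set $Z$ of full measure,*
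$$
\int K_z\cdot K_w\circ T^k\le\int K_z\int K_w+\delta\qquad(z,w\in Z,\ k\ge g).\tag{1}
$$
*Then, for all $(x,y)$ outside a set of $\mathbb P$-measure at most*
$$\beta=\frac{6g}{n\sqrt I}+\frac{3\delta}{I^2},$$
*there are $0\le i,j<n$ and $z\in X$ such that $K_z(T^ix)>0$ and $K_z(T^jy)>0$.*

*Proof.* Put $\eta=2g/n$ and $A\phi=\frac1n\sum_{i=0}^{n-1}\phi\circ T^i$. We may assume $\eta\le\sqrt I\le1$, since otherwise $\beta>1$.

**Step 1: one orbit.** Call $\phi$ a *mixture* if $\phi=\int K_z\,d\nu(z)$ for a nonnegative measure $\nu$ on $Z$ of mass at most $1$. For a mixture $\phi$, consider $\int\phi\cdot\phi\circ T^k$. For $k\ge g$ it is at most $(\int\phi)^2+\delta$, by integrating (1) against $\nu\otimes\nu$. For every $k$ it is at most $\int\phi^2$, by Cauchy–Schwarz. At most $\eta n^2$ pairs $(i,j)$ satisfy $|i-j|<g$, so

$$
\int(A\phi)^2=\frac1{n^2}\sum_{0\le i,j<n}\int\phi\cdot\phi\circ T^{|i-j|}
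\le\Big(\int\phi\Big)^2+\eta\int\phi^2+\delta.\tag{2}
$$

**Step 2: what to count.** If $\int K_z\le\sqrt I$ for all $z\in Z$, let $H=K$. Otherwise choose $w\in Z$ with $\int K_w>\sqrt I$, and let $H(x,y)=K_w(x)K_w(y)$. Put
$$f(y)=\int H(x,y)\,d\mu(x),\qquad p=\int f=\iint H .$$
In the first case, $p=I$ and $f(y)=\int K_y$. In the second, $\sqrt p=\int K_w$ and $f=\sqrt p\,K_w$. In both cases $f\le\sqrt p$ almost everywhere and $0\le H\le 1$, and we have

$$
p\ge I,\qquad \int f^2\le p^{3/2},\qquad\iint H^2\le p.\tag{3}
$$

Also, $H(\cdot,z)=H(z,\cdot)$ is a mixture for each $z\in Z$, and so is $f$, which is the $\mu$-average of these functions.

**Step 3: two orbits.** Define
$$G(x,y)=\frac1n\sum_{j=0}^{n-1}H(x,T^jy),\qquad S(x,y)=\frac1n\sum_{i=0}^{n-1}G(T^ix,y).$$
For almost every $y$, the orbit of $y$ stays in $Z$. Then $G(\cdot,y)$ is a mixture, and its integral is $Af(y)$. Apply (2) to $G(\cdot,y)$, to $f$ and to $H(x,\cdot)$, integrating over the remaining variable where there is one:

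$$
\begin{aligned}
\iint S^2&\le\int(Af)^2+\eta\iint G^2+\delta,\\
\int(Af)^2&\le p^2+\eta\int f^2+\delta,\\
\iint G^2&\le\int f^2+\eta\iint H^2+\delta.
\end{aligned}
$$

Substituting the last two lines into the first, and using (3) and $\eta\le1$, we get

$$
\iint S^2\le p^2+2\eta\,p^{3/2}+\eta^2p+3\delta.\tag{4}
$$

By invariance, $\iint S=p$. Since $p\ge I\ge\eta^2$, Chebyshev's inequality gives

$$
\mathbb P(S=0)\le\frac{\iint S^2}{p^2}-1\le\frac{2\eta}{\sqrt I}+\frac{\eta^2}{I}+\frac{3\delta}{I^2}\le\beta .
$$

If $S(x,y)>0$, then $H(T^ix,T^jy)>0$ for some $0\le i,j<n$. Take $z=T^jy$ in the first case of Step 2, and $z=w$ in the second. ∎

To pass to almost sure limits we use a standard observation.

**(BC)** Let $L_1\le L_2\le\cdots$ be random variables with values in $(-\infty,\infty]$. Let $s,\varepsilon>0$ and $b\in\mathbb R$.

* If $\mathbb P(L_n>s\log n)=O(n^{-\varepsilon})$, then $\limsup L_n/\log n\le s$ almost surely.
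* If $\mathbb P(L_n\le s\log n-b)=O(n^{-\varepsilon})$, then $\liminf L_n/\log n\ge s$ almost surely.

Indeed, the Borel–Cantelli lemma gives both claims along $n=2^k$. They extend to all $n$ because $L_{2^k}\le L_n\le L_{2^{k+1}}$ for $2^k\le n\le2^{k+1}$.

*Proof of Theorem 1.* We apply (BC) to $L_n=-\log m_n$.

(a) Let $s>2/\underline C_\mu$. There is $\varepsilon>0$ such that $I(n^{-s})\le n^{-2-\varepsilon}$ for large $n$. Each pair $(T^ix,T^jy)$ has law $\mathbb P$, so
$$\mathbb P(m_n<n^{-s})\le n^2I(n^{-s})\le n^{-\varepsilon}.$$
Apply (BC), and let $s$ decrease to $2/\underline C_\mu$ along a sequence.

(b) Let $0<s<2/\overline C_\mu$ and $r=n^{-s}$. Choose $\varepsilon>0$ with $s\overline C_\mu<2-4\varepsilon$. Then $I(r)\ge n^{-2+4\varepsilon}$ for large $n$.

Take $K=\mathbf 1_{\{d<r\}}$ and $g=\lceil n^\varepsilon\rceil$. By (H1) and (H3), condition (1) holds for large $n$ with
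$$\delta=c^2n^{2s\xi}\sup_{k\ge g}\theta_k ,$$
which is rapidly decreasing in $n$. Two points of one $r$-ball are less than $2r$ apart, so Proposition 2 gives
$$\mathbb P(m_n\ge2n^{-s})\le12n^{-\varepsilon}+3n^4\delta=O(n^{-\varepsilon}).$$
Apply (BC), and let $s$ increase to $2/\overline C_\mu$ along a sequence. ∎

**Remark.** Step 2 avoids an inequality that does depend on the geometry: $(*)$ does not hold with a universal constant. Take a star graph with $N$ vertices, with the graph metric and the uniform measure, and let $r=3/2$. Then $I(r)\le3/N$, while the centre alone contributes $1/N$ to the left side of $(*)$.

## 3. The companion theorems

### Hölder observables

Hypothesis (H3) generally fails for spaces of continuous functions. The Hölder case is treated in [2, Theorem 6], assuming tightness and either (H2) or a bound on the measure of annuli. None of these assumptions is needed.

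**Corollary 3.** *Let $0<\alpha\le1$, and let $\mathcal C$ be the space of bounded $\alpha$-Hölder functions, normed by the supremum norm plus the Hölder constant. If (H1) holds with $(\theta_k)$ rapidly decreasing, then the conclusion of Theorem 1(b) holds.*

*Proof.* In the proof of Theorem 1(b), take instead
$$K(x,y)=\min\big\{1,\ \max\{0,\ 2-d(x,y)/r\}\big\}.$$
Then $\iint K\ge I(r)$, and
$$|K_z(x)-K_z(x')|\le\min\{1,d(x,x')/r\}\le r^{-\alpha}d(x,x')^\alpha .$$
Hence $\|K_z\|_{\mathcal C}\le2r^{-\alpha}$, and (1) holds with $\delta=4n^{2s\alpha}\sup_{k\ge g}\theta_k$. Since $K_z$ vanishes outside $B(z,2r)$, Proposition 2 gives $\mathbb P(m_n\ge4n^{-s})=O(n^{-\varepsilon})$. Conclude by (BC) as before. ∎

### The longest common substring

Let $X$ be the space of one-sided sequences over a finite or countable alphabet, $T$ the shift, and $\mu$ an invariant probability measure. Let $M_n(x,y)$ be the length of the longest word occurring in both $x_0\dots x_{n-1}$ and $y_0\dots y_{n-1}$.

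Put $I_\ell=\sum_C\mu(C)^2$, where the sum is over the cylinders of length $\ell$. The Rényi entropies $\underline H_2$ and $\overline H_2$ are the lower and upper limits of $-\ell^{-1}\log I_\ell$.

The next statement contains [2, Theorem 7], which extends a theorem of Arratia and Waterman [1]. Its hypothesis covers both exponential $\alpha$-mixing and polynomial $\psi$-mixing.

**Corollary 4.** *Almost surely, $\limsup M_n/\log n\le2/\underline H_2$. Suppose in addition that, for all $\ell,h\ge1$ and all cylinders $C,C'$ of length $\ell$,*
$$\mu(C\cap T^{-\ell-h}C')\le(1+\psi_h)\,\mu(C)\mu(C')+\alpha_h ,$$
*where $(\alpha_h)$ is rapidly decreasing and $0\le\psi_h=O(h^{-a})$ for some $a>0$. Then, almost surely, $\liminf M_n/\log n\ge2/\overline H_2$.*

*Proof.* For $s>0$, let $\ell=\lceil s\log n\rceil$. If $s>2/\underline H_2$, then
$$\mathbb P(M_n\ge\ell)\le n^2I_\ell=O(n^{-\varepsilon})$$
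for some $\varepsilon>0$. The first claim follows from (BC).

For the second claim, we first note how Proposition 2 changes when the right side of (1) is multiplied by a number $\lambda\ge1$. The right side of (2) is multiplied by $\lambda$, and so are the right sides of the three inequalities in Step 3. Thus (4) holds with its right side multiplied by $\lambda^2$. The exceptional set therefore has measure at most $\lambda^2(1+\beta)-1$.

Now let $0<s<2/\overline H_2$, and choose $\varepsilon>0$ with $s\overline H_2<2-4\varepsilon$. Let $K(x,y)$ be $1$ if $x$ and $y$ have the same first $\ell$ symbols, and $0$ otherwise. Each $K_z$ is the indicator of a cylinder, and $I=I_\ell\ge n^{-2+4\varepsilon}$ for large $n$.

With $g=\ell+\lceil n^\varepsilon\rceil$, the modified condition (1) holds with $\lambda=1+O(n^{-a\varepsilon})$ and with $\delta$ rapidly decreasing in $n$. In particular, $\beta=O(n^{-\varepsilon})$. If both orbits visit one cylinder of length $\ell\le n$ before time $n$, then $M_{2n}\ge\ell$. Hence
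$$\mathbb P(M_{2n}<\ell)=O(n^{-\varepsilon}+n^{-a\varepsilon}).$$
By (BC) applied to $L_n=M_{2n}$, and the monotonicity of $M_n$, we get $\liminf M_n/\log n\ge s$ almost surely. Let $s$ increase to $2/\overline H_2$ along a sequence. ∎
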